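\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\title{The unit distance exponents of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which exponents can occur in the unit distance problem for a norm on $\R^d$. They form the set $[1,4/3]\cup\{2\}$ when $d=2$, and the interval $[1,2]$ when $d\ge3$. For each such $\beta>1$ there is a norm in which the maximum number of unit distances among $n$ points is $\Theta(n^\beta)$. More generally, we characterize the possible growth rates up to a factor of $\log n$: all of them when $d\ge3$, and those of size $O(n^{4/3-\varepsilon})$ in the plane.
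\end{abstract}

\maketitle

\section{Introduction}

For a norm $N$ on $\R^d$, where $d\ge2$, let $U_N(n)$ be the largest number of pairs $\{p,q\}$ with $N(p-q)=1$ in a set of $n$ points. Erd\H{o}s \cite{ERD} introduced this function for the Euclidean plane in 1946, and he and Ulam later proposed its study for other norms. We say that $N$ has \emph{exponent} $\beta$ if $U_N(n)=n^{\beta+o(1)}$. The following problem is, we believe, due to Alon, Buci\'c and Sauermann \cite{ABS}.

\begin{problem}\label{prob}
Which numbers are exponents of norms on $\R^d$?
\end{problem}

The extreme cases are well understood. If the unit sphere contains a segment, then $U_N(n)=\Theta(n^2)$. Every other planar norm has $U_N(n)=O(n^{4/3})$ \cite{SST,SZE}, and Valtr \cite{VAL} found one that attains this bound. At the other end, Matou\v{s}ek \cite{MA} proved that most planar norms, in the sense of Baire category, have exponent $1$. Alon, Buci\'c and Sauermann \cite{ABS} showed that most norms on $\R^d$ satisfy $U_N(n)\le\frac d2n\log_2n$. Greilhuber, Schildkraut and Tidor \cite{GST} proved an asymptotically matching lower bound for all norms.

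Much less is known in between. Adiprasito and Buci\'c \cite{AB} showed that all but countably many of the planar $\ell_p$ norms have exponent $1$. For the Euclidean plane, OpenAI disproved Erd\H{o}s' conjecture that the exponent is $1$ (see \cite{REM}), and Sawin \cite{SAW} obtained $n^{1.014}$ unit distances for infinitely many $n$. There is also an upper bound $O(n^{4/3-c})$ for some $c>0$ \cite{OAI}. These bounds do not show that the Euclidean exponent exists. As far as we know, the only exponents known to occur in the plane were $1$, $4/3$ and $2$.

Our main theorem solves Problem \ref{prob} in every dimension. Throughout, we put
$$\kappa=4/3\ \text{ if } d=2,\qquad \kappa=2\ \text{ if } d\ge3.$$
We call a norm \emph{smooth} if its unit sphere is a $C^\infty$ hypersurface whose Gaussian curvature is everywhere positive.

\begin{theorem}\label{mainthm}
For every $d\ge2$ and $1<\beta\le\kappa$, there is a smooth norm $N$ on $\R^d$ with $U_N(n)=\Theta(n^\beta)$. The set of exponents of norms on $\R^d$ is $[1,4/3]\cup\{2\}$ for $d=2$, and $[1,2]$ for $d\ge3$.
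\end{theorem}

We can also treat growth rates other than powers. Call a positive function $f$ on the integers $n\ge2$ \emph{admissible} if $f(n)=\Omega(n\log n)$ and there is a constant $C$ such that
\begin{equation}\label{adm}
\frac1C\cdot\frac nm\le\frac{f(n)}{f(m)}\le C\Big(\frac nm\Big)^{\kappa}\qquad\text{for all }2\le m\le n.
\end{equation}

\begin{theorem}\label{necessary}
Let $N$ be a norm on $\R^d$, strictly convex if $d=2$. Then $U_N$ is admissible. If $d\ge3$, then either $U_N(n)=\Theta(n^2)$, or $U_N(n)=O(n^{2-\varepsilon})$ for some $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{sufficient}
Let $f$ be admissible, with $f(n)=O(n^{\kappa-\varepsilon})$ for some $\varepsilon>0$. Arbitrarily close to any given norm on $\R^d$, there is a smooth norm $N$ with
$$U_N(n)=\Omega(f(n))\qquad\text{and}\qquad U_N(n)=O(f(n)\log n).$$
This norm satisfies $U_N(n)=\Theta(f(n))$ in each of the following cases:
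\begin{enumerate}
\item $f(n)/(n\log n)$ is eventually nondecreasing, and $f(n)=\Omega(n(\log n)^\kappa)$;
\item $f(n)=n(\log n)^a$ for some $a>1$.
\end{enumerate}
\end{theorem}

For $d\ge3$, these two theorems describe all possible functions $U_N$ up to a factor of $\log n$. In the plane they do so for functions of size $O(n^{4/3-\varepsilon})$, a range that contains the Euclidean norm.

We prescribe countably many unit vectors and make the rest of the unit sphere generic. The prescribed vectors come from Valtr's parabola construction \cite{VAL}, in a form where all the unit distances have different directions. Such configurations were studied by Swanepoel and Valtr \cite{SV}, and the optimal planar ones are due to B\'ilka et al.\ \cite{BIL}. The generic part adapts the Baire category arguments of \cite{MA,ABS}; a version with prescribed unit vectors appears in \cite{ALE}. The main new step is Lemma \ref{lattice}, which bounds how often the prescribed vectors can occur in an arbitrary point set. Its proof combines an entropy estimate with a count of closed walks, of the kind used for rainbow cycles and even covers \cite{JAN,HKM}.

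\section{Preliminaries}\label{prelim}

Logarithms are natural unless a base is shown. Implicit constants may depend on $d$, $f$ and $\varepsilon$, but never on the size of a graph or point set. Two norms are close if their unit balls are close in the Hausdorff metric.

We begin with the Szemer\'edi--Trotter theorem \cite{ST} and its version for unit circles \cite{SZE}. Recall that two distinct unit circles of a strictly convex planar norm meet at most twice.

\begin{theorem}\label{st}
There are $O((ab)^{2/3}+a+b)$ incidences between $a$ points and $b$ lines in the plane. The same bound holds for $a$ points and $b$ unit circles of a strictly convex norm.
\end{theorem}

We also use the cutting lemma for arcs \cite{CF,BS}; see \cite[Lemma D.1]{MRR}.

\begin{theorem}\label{cutting}
Consider $b$ $x$-monotone arcs in the plane, any two meeting at most twice, and let $1\le r\le b$. The plane can be divided into $O(r^2)$ closed pseudo-trapezoids with disjoint interiors, so that each interior meets at most $b/r$ of the arcs. Here a pseudo-trapezoid is a possibly unbounded region with at most two vertical sides and at most two further sides, each contained in one of the arcs.
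\end{theorem}

The next result controls sets of vectors with few rational dependencies.

\begin{theorem}[Alon--Buci\'c--Sauermann \cite{ABS}]\label{abs}
Let $S\subset\R^d$ be finite, and suppose that every $T\subset S$ spans a space of dimension at least $|T|/d$ over $\Q$. Then among any $n$ points, at most $\frac d2n\log_2n$ pairs have their difference in $\pm S$.
\end{theorem}

Indeed, Edmonds' matroid partition theorem splits $S$ into $d$ rationally independent sets. Each of them gives a subgraph of an integer grid, which has at most $\frac12n\log_2n$ edges.

Finally, we need a space in which to perturb norms.

\begin{defn}
Let $X$ be the space of functions $h:\R^d\to\R$ that are $C^\infty$ away from the origin and satisfy $h(\lambda u)=|\lambda|h(u)$ for all real $\lambda$. We give $X$ the topology of uniform convergence of all derivatives on the Euclidean unit sphere.
\end{defn}

This topology comes from a complete translation-invariant metric. An element $N$ of $X$ is a smooth norm exactly when, away from the origin, $N$ is positive and the Hessian of $N^2$ is positive definite. The smooth norms therefore form an open subset of $X$. It is standard that every norm can be approximated by smooth norms; see \cite[Section 3.4]{SCH}.

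\section{Proofs of the main theorems}\label{mainproof}

Our graphs are bipartite, with sides $V_1$ and $V_2$. When we write an edge as $ab$, we mean that $a\in V_1$ and $b\in V_2$. We write points of $\R^d$ as $(\xi,\zeta)\in\R^{d-1}\times\R$.

\begin{defn}
A finite bipartite graph is \emph{parabolic} if its vertices $v$ can be assigned points $q_v\in\R^d$ so that the vectors $q_a-q_b$, over all edges $ab$, are distinct points of the paraboloid $\zeta=-|\xi|^2$.
\end{defn}

Here is the plan. Since the edges of a parabolic graph have different directions, we can move its vertices independently and adjust the unit sphere to follow them. This produces a norm in which a given sequence of parabolic graphs is drawn with unit edges and rationally independent vertices, while all other unit vectors contribute only $O(n\log n)$ unit distances.

A point set may use the prescribed vectors in many ways that do not resemble the original graphs. By rational independence, however, counting them is a problem in a free abelian group. We show that the count is controlled by the densities of subgraphs of the original graphs. It then remains to choose parabolic graphs with the right density at every scale, which we do at random.

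\begin{lemma}\label{realize}
Let $G$ be the disjoint union of parabolic graphs $G_1,G_2,\dots$. Arbitrarily close to any given norm, there is a smooth norm $N$ with the following property. There are rationally independent points $p_v\in\R^d$, one for each vertex of $G$, such that
$$S=\{p_a-p_b: ab\in E(G)\}$$
consists of unit vectors, and any $n$ points determine $O(n\log n)$ unit distances whose vectors are not in $\pm S$.
\end{lemma}

\begin{proof}
Start with a smooth norm close to the given one. In suitable linear coordinates, its unit sphere near $(0,1)$ is the graph of $1-|\xi|^2+R(\xi)$, where $R$ is smooth and $R(\xi)=O(|\xi|^3)$. Let $\chi$ be a compactly supported smooth function equal to $1$ near the origin. Replace $R(\xi)$ by $(1-\chi(\xi/\rho))R(\xi)$, and make the symmetric change near $(0,-1)$. This change has size $O(\rho)$ in $C^2$. For small $\rho$ we thus obtain a smooth norm $N_0$ whose unit sphere contains a cap
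$$\{(\xi,1-|\xi|^2):|\xi|<\rho_0\},\qquad 0<\rho_0<1.$$

Choose disjoint open balls $B_j\subset\{0<|\xi|<\rho_0\}$ whose centers $\xi_j$ and radii tend to zero. Let $O_j$ be the open double cone over the part of the cap above $B_j$. These cones are disjoint. For $\delta>0$, the affine map
$$\Phi(\xi,\zeta)=\big(\xi_j+\delta\xi,\ 1-|\xi_j|^2-2\delta\,\xi_j\cdot\xi+\delta^2\zeta\big)$$
takes $\zeta=-|\xi|^2$ to $\zeta=1-|\xi|^2$. Apply $\Phi$ to the points $q_a$ on the first side of $G_j$, and its linear part to the points $q_b$ on the second side. The edge $e=ab$ now has vector $u_e=\Phi(q_a-q_b)$. If $\delta$ is small, these are pairwise nonparallel $N_0$-unit vectors in $O_j$.

For the edges of $G_j$, take bump functions $\psi_e\in X$ with $\psi_e(u_e)>0$, whose supports away from the origin are disjoint and lie in $O_j$. If we move the vertices slightly, so that $u_e$ becomes $u_e'$, then
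$$h_j=\sum_{e\in E(G_j)}\frac{1-N_0(u'_e)}{\psi_e(u'_e)}\,\psi_e$$
satisfies $(N_0+h_j)(u'_e)=1$ for every $e\in E(G_j)$. Moreover, $h_j\to0$ in $X$ as the displacements tend to zero. Choose the new positions $p_v$ one at a time, each outside the countable rational span of those chosen earlier. Make the displacements so small that $N_1=N_0+\sum_jh_j$ converges in $X$ to a smooth norm close to $N_0$. Then $N_1=1$ on $S$.

Let $Z$ be the union of the $\zeta$-axis and the lines spanned by the elements of $S$. It is closed, since the cones $O_j$ shrink to the axis. Let $Y$ be the closed affine subspace of $X$ consisting of the functions that agree with $N_1$ on $Z$.

\medskip\noindent
{\bfseries Claim 1:} For a dense set of $N\in Y$, any $t$ pairwise nonparallel vectors $u\notin Z$ with $N(u)=1$ span a space of dimension at least $t/d$ over $\Q$.

\begin{proof}
Fix a rational $t\times r$ matrix $M$ with $t>dr$. For $w=(w_1,\dots,w_r)\in(\R^d)^r$, put $u_i(w)=\sum_kM_{ik}w_k$. Let $W$ be the open set of $w$ for which the $u_i(w)$ are pairwise nonparallel and lie outside $Z$.

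Each point of $W$ is the center of a closed ball $K\subset W$ for which there are $\psi_1,\dots,\psi_t\in X$, vanishing on $Z$, with
$$\psi_i(u_i(w))>0,\qquad \psi_k(u_i(w))=0\quad(k\ne i)$$
for all $w\in K$. Countably many such balls cover $W$. For one of them, let $Y_{M,K}$ be the set of $N\in Y$ such that some $w\in K$ satisfies $N(u_i(w))=1$ for all $i$. This set is closed, by compactness of $K$.

For any $N\in Y$, the function $N+\sum_is_i\psi_i$ belongs to $Y_{M,K}$ only if $(s_1,\dots,s_t)$ is in the image of the smooth map
$$K\longrightarrow\R^t,\qquad w\longmapsto\left(\frac{1-N(u_i(w))}{\psi_i(u_i(w))}\right)_{i=1}^t.$$
This image has measure zero, because $dr<t$. Hence $Y_{M,K}$ is nowhere dense. By Baire's theorem, a dense set of $N\in Y$ avoids all of the countably many sets $Y_{M,K}$. Such an $N$ has the required property: a violating family, expressed in a basis $w_1,\dots,w_r$ of its rational span, would put $N$ in one of these sets.
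\end{proof}

Take $N$ as in the claim and close to $N_1$, so that it is a smooth norm. Its unit vectors in $Z$ are those of $\pm S$ and two vectors on the axis. The latter account for fewer than $n$ unit distances. By Theorem \ref{abs}, the unit vectors outside $Z$ account for at most $\frac d2n\log_2n$.
\end{proof}

We next count the pairs whose difference is a prescribed vector.

\begin{lemma}\label{lattice}
Let $G$ be a countable bipartite graph in which any $t\ge2$ vertices span at most $t\,g(t)$ edges, where $g$ is positive and nondecreasing. Let $\Lambda$ be the free abelian group with basis $\{e_v:v\in V(G)\}$, and let $A\subset\Lambda$ have $n\ge2$ elements. For $0<\eta\le1$, put
$$\ell=\lceil\log_2n\rceil,\qquad\tau=\lceil(4\ell)^{1+\eta}\rceil.$$
Then the number of pairs $(x,x')\in A^2$ with $x-x'=e_a-e_b$ for some edge $ab$ is at most
$$\frac4\eta\,n\log n\cdot\max_{2\le t\le n}\frac{g(t)}{\log t}\;+\;2^{13}\,n\,\ell\,g(\tau).$$
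\end{lemma}

\begin{proof}
Call such a pair a \emph{link}, with \emph{upper end} $x$, \emph{lower end} $x'$, and \emph{labels} $a$ and $b$. We associate to it the elements
$$y=x-e_a=x'-e_b,\qquad z=x+e_b=x'+e_a.$$
For $y,z\in\Lambda$, define
$$T_y=\{v:y+e_v\in A\},\qquad T^z=\{v:z-e_v\in A\}.$$
These sets have size at most $n$. The links with a given $y$ correspond to the edges of $G[T_y]$, and those with a given $z$ correspond to the edges of $G[T^z]$. We first deal with the large sets.

\medskip\noindent
{\bfseries Claim 2:} We have $\displaystyle\sum_{y:\,|T_y|>\tau}|T_y|\log|T_y|\le\frac2\eta\,n\log n$.

\begin{proof}
Number the vertices of $G$ by positive integers. For $x\in A$ and a vertex $v$, consider the elements of $A$ that agree with $x$ in all coordinates before $v$. Let $\pi(x,v)$ be the proportion of them that also agree with $x$ at $v$. These proportions telescope, so $\sum_v\log(1/\pi(x,v))=\log n$ for each $x\in A$.

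Fix $y$ with $T_y=\{v_1<\dots<v_t\}$ and $t>\tau$. Put $\pi_i=\pi(y+e_{v_i},v_i)$, and let $\nu_i$ count the elements of $A$ that agree with $y$ before $v_i$. Of these, $\pi_i\nu_i$ have coordinate $y_{v_i}+1$ at $v_i$, and they are not counted by $\nu_{i+1}$. Thus
$$\nu_{i+1}\le(1-\pi_i)\nu_i\le \exp(-\pi_i)\,\nu_i.$$
Since $\nu_1\le n$ and $\nu_t\ge1$, we get $\sum_{i=1}^t\pi_i\le1+\log n\le4\ell$. The inequality of arithmetic and geometric means now gives
$$\sum_{i=1}^t\log\frac1{\pi_i}\ \ge\ t\log\frac{t}{4\ell}\ \ge\ \frac\eta2\,t\log t,$$
where the last step uses $t>(4\ell)^{1+\eta}$. A pair $(x,v)$ arises in this way only from $y=x-e_v$. Summing over $y$ proves the claim.
\end{proof}

Applying the claim to $-A$ gives the same estimate for the sets $T^z$. Therefore the links with $|T_y|>\tau$ or $|T^z|>\tau$ are accounted for by the first term in the lemma. Call the other links \emph{small}.

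Put $D=2g(\tau)$. Every nonempty subgraph of $G$ on at most $\tau$ vertices has a vertex of degree at most $D$. In each $G[T_y]$ with $|T_y|\le\tau$, repeatedly delete such a vertex and make it the \emph{owner} of the edges deleted with it. Each vertex then owns at most $D$ edges of $G[T_y]$. Do the same in each $G[T^z]$ with $|T^z|\le\tau$.

Sort the small links into eight classes according to the side of $G$ containing the owner in $G[T_y]$, the side containing the owner in $G[T^z]$, and the parity of $\sum_{v\in V_1}x_v$ at the upper end $x$. This parity differs at the two ends of a link. So within one class, no point is both an upper end and a lower end.

Fix a class. An upper end and a label $a$ determine $y$, as do a lower end and a label $b$. An upper end and a label $b$ determine $z$, as do a lower end and a label $a$. This gives the following bounds.
\begin{center}
\begin{tabular}{c|c}
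If the owner is & then at most $D$ links of the class share\\ \hline
$a$ in $G[T_y]$ & a given upper end and a given label $a$\\
$b$ in $G[T_y]$ & a given lower end and a given label $b$\\
$a$ in $G[T^z]$ & a given lower end and a given label $a$\\
$b$ in $G[T^z]$ & a given upper end and a given label $b$
\end{tabular}
\end{center}

\medskip\noindent
{\bfseries Claim 3:} Each class has fewer than $2^9\ell Dn$ links.

\begin{proof}
Otherwise the graph formed by the class has a nonempty subgraph $H$ of minimum degree at least $\Delta=2^9\ell D$. Let $P$ be the transition matrix of the simple random walk on $H$. Its eigenvalues are real and include $1$, so $\operatorname{tr}P^{2\ell}\ge1$. From some starting point, the walk of length $2\ell$ is therefore closed with probability at least $1/n\ge2^{-\ell}$.

Since the $e_v$ form a basis, every label that occurs in a closed walk occurs in at least two steps. We will call certain steps \emph{stale}, in such a way that at most $4\ell D$ choices for the next step are ever stale, while every closed walk has at least $\ell/2$ stale steps.

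Suppose first that the two owners lie on the same side of $G$. By the table, each label from this side occurs on at most $D$ links at any point of $H$. Call a step stale if its label from this side has occurred earlier in the walk. At most $2\ell D$ choices are stale at any time. A closed walk has at most $\ell$ distinct labels from this side, and so has at least $\ell$ stale steps.

Suppose next that the owners lie on opposite sides. Then either at all upper ends, or at all lower ends, every label from either side occurs on at most $D$ links. Call the points of that kind \emph{good}. Exactly $\ell$ steps start at good points.

A step from a good point is stale if at least one of its labels has occurred earlier. At most $4\ell$ labels have occurred, so there are at most $4\ell D$ such choices. A step from any other point is stale if both of its labels have occurred earlier. The earlier labels span at most $4\ell g(\tau)$ edges of $G$, and each edge gives at most one step from the current point. So again there are at most $4\ell D$ stale choices. A walk with $R$ stale steps has at least $2\ell+\ell-2R$ distinct labels. A closed walk has at most $2\ell$, which forces $R\ge\ell/2$.

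In both cases, each step is stale with conditional probability at most $4\ell D/\Delta=2^{-7}$. Taking a union bound over the positions of the stale steps, we see that the walk is closed with probability at most $2^{2\ell}\cdot2^{-7\ell/2}<2^{-\ell}$. This is a contradiction.
\end{proof}

There are thus at most $8\cdot2^9\ell Dn=2^{13}n\ell g(\tau)$ small links, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Put $\gamma=\kappa-1$ and $g(n)=\max_{2\le m\le n}f(m)/m$. Then $g$ is nondecreasing, and $g(n)=\Theta(f(n)/n)$ by \eqref{adm}. After decreasing $\varepsilon$, we may assume that $0<\varepsilon<\gamma/2$ and that
\begin{equation}\label{gprops}
g(n)=\Omega(\log n),\qquad g(n)=O(n^{\gamma-2\varepsilon}),\qquad g(n)(t/n)^\gamma=O(g(t))\quad(2\le t\le n).
\end{equation}

\medskip\noindent
{\bfseries Claim 4:} For every $n\ge3$ there is a parabolic graph $\Gamma_n$ with at most $n$ vertices and $\Omega(n^\kappa)$ edges, in which any $t$ vertices span $O(t^\kappa)$ edges.

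\begin{proof}
For $d\ge3$, take the complete bipartite graph with both sides indexed by $1,\dots,\lfloor n/2\rfloor$. Put $q_a=(a\omega_1,-a^2)$ and $q_b=(b\omega_2,b^2)$, where $\omega_1,\omega_2\in\R^{d-1}$ are orthonormal.

For $d=2$, let $s=\lfloor(n/3)^{1/3}\rfloor$. Take the incidence graph of the points of $\{1,\dots,s\}\times\{1,\dots,2s^2\}$ and the lines with slope in $\{1,\dots,s\}$ and intercept in $\{1,\dots,s^2\}$. It has $3s^3$ vertices and $s^4$ edges, and Theorem \ref{st} bounds its subgraphs.

After a generic projective transformation, the points $(x_a,y_a)$ have distinct first coordinates, and the lines have equations $y=\mu_bx+\sigma_b$ with distinct slopes. Choose $\theta$ so that the numbers $x_a-\theta\mu_b$ are all distinct; this excludes finitely many values. Put
$$q_a=(x_a,\ 2\theta y_a-x_a^2),\qquad q_b=(\theta\mu_b,\ 2\theta\sigma_b+\theta^2\mu_b^2).$$
For an incident pair, $q_a-q_b=(x_a-\theta\mu_b,\,-(x_a-\theta\mu_b)^2)$, as required.
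\end{proof}

\noindent
{\bfseries Claim 5:} There is a constant $K$ such that, for all large $n$, the graph $\Gamma_n$ has a subgraph with $\Omega(f(n))$ edges in which any $t\ge2$ vertices span at most $Ktg(t)$ edges.

\begin{proof}
Keep each edge independently with probability $p=g(n)/n^\gamma$. For large $n$ we have $p\le n^{-\varepsilon}$. The expected number of edges kept is $\Omega(f(n))$, and with probability tending to $1$ we keep at least half this number.

A fixed set of $t$ vertices spans $O(pt^{1+\gamma})$ kept edges in expectation. By the Chernoff bound, the probability that it spans more than $Ktg(t)$ is at most
\begin{equation}\label{chernoff}
\left(\frac{Cpt^\gamma}{Kg(t)}\right)^{Ktg(t)},
\end{equation}
where $C$ is absolute. We take $K$ large and use \eqref{gprops}. If $t\ge n^{\varepsilon/2}$, then the base in \eqref{chernoff} is at most $1/2$, and $g(t)=\Omega(\log n)$. If $t<n^{\varepsilon/2}$, then $pt^\gamma\le n^{-\varepsilon/2}$ and $g(t)\ge g(2)$, so the base is at most $n^{-\varepsilon/2}$. In both cases \eqref{chernoff} is at most $n^{-3t}$, for a sufficiently large $K$ independent of $n$ and $t$. There are at most $n^t$ sets of size $t$, so the probability that any set fails is $O(n^{-4})$.
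\end{proof}

Let $G$ be the disjoint union of these subgraphs, as $n$ runs over the large powers of two. Subgraphs of parabolic graphs are parabolic, so Lemma \ref{realize} gives a norm $N$, points $p_v$ and a set $S$. The points $p_v$ are distinct, so $U_N(n)=\Omega(f(n))$ when $n$ is a large power of two. By \eqref{adm} and the monotonicity of $U_N$, this holds for all $n$.

For the upper bound, note that any $t\ge2$ vertices of $G$ span at most $Ktg(t)$ edges, because $g$ is nondecreasing. The points $p_v$ form a basis of the group that they generate. Given $n$ points of $\R^d$, split them among the cosets of this group. Two points with difference in $\pm S$ lie in the same coset. Apply Lemma \ref{lattice} in each coset containing at least two points, with the function $Kg$ and with $\eta=\varepsilon$. Adding the $O(n\log n)$ other unit distances, we obtain
\begin{equation}\label{upper}
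U_N(n)=O\left(n\log n\left(\max_{2\le t\le n}\frac{g(t)}{\log t}+g(\tau)\right)\right),\qquad \tau=O\big((\log n)^{1+\varepsilon}\big).
\end{equation}
Both inner terms are $O(g(n))$, so $U_N(n)=O(f(n)\log n)$.

In cases (1) and (2), the maximum in \eqref{upper} is $O(g(n)/\log n)$, and hence
$$U_N(n)=O\big(f(n)+g(\tau)\,n\log n\big).$$
In case (1), we have $g(\tau)=O(\tau^{\gamma-\varepsilon})=O((\log n)^\gamma)$, since $(1+\varepsilon)(\gamma-\varepsilon)\le\gamma$. In case (2), we have $g(\tau)=O((\log\tau)^a)=O((\log n)^{a-1})$. Either way, $U_N(n)=O(f(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $1<\beta<\kappa$, apply case (1) of Theorem \ref{sufficient} to $f(n)=n^\beta$. For $\beta=\kappa$, apply Lemma \ref{realize} to the graphs $\Gamma_n$ of Claim 4; the matching upper bound is Theorem \ref{st} when $d=2$, and is trivial otherwise. Case (2) of Theorem \ref{sufficient} gives exponent $1$.

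Every exponent lies in $[1,2]$. A planar norm that is not strictly convex has exponent $2$, and Theorem \ref{st} rules out exponents above $4/3$ for all other planar norms.
\end{proof}

It remains to show that admissibility is necessary. In the plane we cut twice, exchanging the roles of points and circles in between, as in Matou\v{s}ek's treatment of Hopcroft's problem \cite{MH}.

\begin{proof}[Proof of Theorem \ref{necessary}]
The bound $U_N(n)=\Omega(n\log n)$ holds for every norm \cite{ABS}. Taking disjoint translates of an extremal set gives the lower bound below, and averaging over $m$-element subsets gives the upper bound:
\begin{equation}\label{easy}
\Big\lfloor\frac nm\Big\rfloor U_N(m)\le U_N(n)\le\frac{n(n-1)}{m(m-1)}\,U_N(m).
\end{equation}
This proves admissibility for $d\ge3$. If the unit distance graph of $N$ contains $K_{s,s}$ for every $s$, then $U_N(n)=\Theta(n^2)$. Otherwise the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives $U_N(n)=O(n^{2-1/s})$ for some $s$.

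Now let $d=2$. Write $I(a,b)$ for the maximum number of incidences between $a$ points and $b$ unit circles of $N$. Then $I(a,b)=I(b,a)\ge\max(a,b)$.

\medskip\noindent
{\bfseries Claim 6:} For all positive integers $a,b,r$, we have $I(r^2a,rb)=O(r^2I(a,b))$.

\begin{proof}
Split each of the $rb$ circles into its upper and lower arcs, and apply Theorem \ref{cutting} with parameter $2r$. We get $O(r^2)$ cells, and the interior of each meets at most $b$ circles. The cells have $O(r^2)$ corners. By Theorem \ref{st}, points at corners contribute $O(r^2b)$ incidences.

Any other point $p$ lies in the interior of a cell, or on a common side of exactly two cells. Every circle through $p$ meets the interior of a cell containing $p$, except possibly one circle that contains this common side. The exceptions contribute at most $r^2a$ incidences.

To count the rest, split the non-corner points of each closed cell into as few groups of size at most $a$ as possible. There are $O(r^2)$ groups in total. Each has at most $I(a,b)$ incidences with the circles meeting the interior of its cell.
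\end{proof}

Given $2\le m\le n$, put $r=\lceil(n/m)^{1/3}\rceil$. Two applications of the claim give
$$U_N(n)\le I(r^3m,r^3m)=O\big(r^2I(rm,r^2m)\big)=O\big(r^4I(m,m)\big).$$
By \eqref{easy}, $I(m,m)\le2U_N(2m)\le12U_N(m)$. Thus $U_N(n)=O((n/m)^{4/3}U_N(m))$.
\end{proof}

\section{Concluding Remarks}

By Theorem \ref{sufficient}, for each $c>0$ some smooth planar norm has $U_N(n)=\Theta(n^{1+c/\log\log n})$ as $n\to\infty$. This is the type of growth that Erd\H{o}s predicted for the Euclidean plane.

The theorem also shows that a smooth norm need not have an exponent. Given $1\le\alpha\le\beta<\kappa$, let $F$ be a continuous piecewise linear function whose slope alternates between $\alpha-1$ and $\beta-1$ on sufficiently rapidly growing intervals. Case (1) applies to $f(n)=n(\log n)^2\exp(F(\log n))$. For the resulting norm, $\log U_N(n)/\log n$ has lower limit $\alpha$ and upper limit $\beta$.

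We leave two finer questions open. We do not know exactly which admissible functions can be realized without the factor $\log n$. Also, the constant in Claim 5 depends on $\varepsilon$, so our construction does not reach planar growth rates just below $n^{4/3}$. For example, is there a planar norm with $U_N(n)=\Theta(n^{4/3}/\log n)$? The corresponding rate $n^2/\log n$ in higher dimensions is impossible by Theorem \ref{necessary}.

\end{document}
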